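# On Radio Broadcast with One-Bit Labels

Claude

*Autonomous unpublished manuscript*

## Abstract

Broadcast is the most basic task in a radio network. Without collision detection, it cannot be solved deterministically by unlabelled nodes, even on the four-cycle. Ellen, Gorain, Miller and Pelc showed that suitably chosen two-bit labels allow a single algorithm to broadcast in every network, and asked whether one bit is enough. As far as we know, this has been established only for special classes of graphs.

In this paper, we show that one bit is enough on every finite connected graph, which is optimal. The same bit also suffices for acknowledged broadcast, for which the scheme of Ellen et al. uses three bits. The labels are computable in polynomial time, and all nodes halt within $O(n^2)$ rounds on an $n$-node network. Nodes need no common clock or knowledge of the network, and they transmit nothing but the source message. The main tool is a rule on trees that can be viewed as the amnesiac flooding of Hussak and Trehan. We use it to spread the labels of newly reached nodes over a tree of transmitters, and so decide which transmitters stop.

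We also show that three distinct labels suffice if the source is unknown when the labels are assigned, improving on six.

## 1 Introduction

Consider the four-cycle and the three-dimensional cube as radio networks, in which a node hears a message only when exactly one of its neighbours transmits. A source wants every node to learn a message $M$. On the unlabelled four-cycle, the two neighbours of the source always act alike, so the fourth node never hears anything. A one-bit label repairs this: tell one of the two to transmit and the other to keep silent.

Now try the same on the cube, with source $000$. To cover the nodes at distance two, we tell $100$ and $010$ to transmit. Then $101$ and $011$ hear $M$, but $110$ suffers a collision. Two kinds of decision now arise: which of the newly informed nodes should start transmitting, and which of the old transmitters should stop. In a large network a transmitter may be needed for a long time, and its own short label cannot tell it how long. *Can a single bit at each node carry both kinds of decision, on every graph?*

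Ellen, Gorain, Miller and Pelc [3] use one bit for each kind. The first bit of a newly informed node says whether it starts transmitting. The second says whether it asks the node that informed it to continue. This keeps the transmitters a minimal set covering the uninformed neighbours of informed nodes. By minimality, every transmitter informs a new node and so has a fresh bit to consult. With only one bit, unwanted transmitters cannot be removed individually in this way. They may then jam the very nodes from which other transmitters expect their instructions.

Our solution can be described in terms of *amnesiac flooding* [7], in which a node passes a message to exactly those neighbours from which it has not just received it. We arrange the transmitters in a tree. Each newly reached node starts an amnesiac flood of its bit in this tree, and a transmitter continues if a 1 reaches it. Floods that meet do not run back along each other's routes. Each bit therefore controls only a part of the tree, which we call its *wake*.

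We keep a minimal set of wakes in place of a minimal set of nodes. A wake may contain many unnecessary transmitters. However, we prove that its nodes all started transmitting in different stages, so they can take turns and never jam each other.

### 1.1 Model, Problem Definition and Results

We use the model of [3]. The network is a simple connected undirected graph $G=(V,E)$ with $n\ge2$ nodes and a source $s$ holding a message $M$. In each synchronous round, a node either transmits or listens. A listening node hears a message if and only if exactly one of its neighbours transmits. It cannot distinguish a collision from silence.

All nodes run the same deterministic algorithm. A node knows its label, whether it is the source, and what it has heard and how many rounds ago. It knows nothing else about $G$, and there is no common clock. Rounds are numbered from the first transmission.

**Definition 1.1 (Broadcast with labels).** A *labelling scheme of length $\ell$* assigns to each pair $(G,s)$ a map $\lambda:V\to\{0,1\}^{\ell}$. An algorithm solves *broadcast* with this scheme if, for every $(G,s)$, every node eventually holds $M$. It solves *acknowledged broadcast* if, in addition, $s$ eventually declares completion, and does so only after every node holds $M$.

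The four-cycle shows that length 0 is impossible. We address the question raised in [3, Section 5]:

**Is there a deterministic algorithm that solves broadcast on every graph with a labelling scheme of length 1?**

We answer it in the affirmative. In Section 2, we construct the labels together with a process of at most $n-1$ stages that reaches every node. In Section 3, we run this process in the radio network and obtain acknowledged broadcast within $25n^2+15n$ rounds (Theorem 3.4).

| Task | Distinct labels in [3] | Distinct labels here |
|---|---|---|
| Broadcast | 4 | 2 (optimal) |
| Acknowledged broadcast | 5 | 2 (optimal) |
| Either task, source unknown to the scheme | 6 | 3 |

The acknowledged algorithm of [3] appends $O(\log n)$ bits to its messages, whereas ours appends none. The saving has a cost in time: the algorithms of [3] take $O(n)$ rounds and ours take $O(n^2)$.

#### 1.1.1 Unknown source

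In the last row of the table, $\lambda$ may depend on $G$ but not on $s$. As in [3], a specially labelled node may then begin transmitting before it holds $M$. We treat this variant in Section 4.

### 1.2 An illustrative example

Let $s$ have neighbours $a,b,c$, and join these to further nodes $a',b',c'$ respectively. Add a node $u$ adjacent to $a$ and $c$, a node $w$ adjacent to $b$ and $c$, and a node $z$ adjacent to $a'$ and $b'$. Give label 0 to $c'$ and $w$, and label 1 to the other nodes. Nodes reached in the same stage transmit together, and nodes reached in different stages transmit separately. The process runs as follows.

| Stage | Nodes reached | Their wakes | Transmitters kept |
|---|---|---|---|
| 1 | $a,b,c$ | $\{s,a\},\{s,b\},\{s,c\}$ | $s,a,b,c$ |
| 2 | $a',b',c'$ | $\{s,a,a'\},\{s,b,b'\},\{s,c,c'\}$ | $s,a,b,a',b'$ |
| 3 | $u,w$ | $\{s,a,a',u\},\{s,b,b',w\}$ | $s,a,a',u$ |
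| 4 | $z$ | $\{s,a,a',u,z\}$ | $s,a,a',u,z$ |

Stage 3 shows the role of the amnesiac rule. The nodes $a'$ and $b'$ collide at $z$, so neither reaches a new node whose label it could consult. If bits travelled only towards the source, $a'$ and $b'$ would both stop or both continue. If a 1 travelled everywhere, both would continue. Under amnesiac flooding, the 1 from $u$ reaches $a'$ and the 0 from $w$ reaches $b'$. The two floods meet at $s$ and go no further. Only $a'$ continues, and $z$ hears it.

### 1.3 Related work

The closest work is that of Ellen et al. [3]. We take from it the use of minimal domination and the idea of storing a transmitter's instructions in nodes that it informs. They trace minimal dominating sets to work on centralised broadcast, such as [5]. They also report one-bit schemes for some special graph classes. Bu, Potop-Butucaru and Rabie [1] give a one-bit scheme for level-separable networks, and a two-bit scheme for acknowledged broadcast on them.

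Later work on general graphs has used longer labels to gain speed. For diameter $D$, Ellen and Gilbert [2] obtain time $O(D\log n+\log^2n)$ with three bits. Gańczorz, Jurdziński and Pelc [4] obtain the optimal time $O(D+\log^2n)$ with seven bits.

Hussak and Trehan [7] introduced amnesiac flooding and analysed it through the sets of nodes receiving the message in each round. In [6] they allow several initial nodes and several messages. Our flood is an instance of their partial-send variant. Once edges are subdivided, the single-visit statement in Lemma 2.3 is a special case of their results, though we include a direct proof.

Our procedure Test detects transmissions by letting them collide with a transmission that is known to occur. This idea is the Echo procedure of Kowalski and Pelc [8], used there in networks with distinct identifiers.

## 2 Termination of the pruning process

We first describe amnesiac flooding on a rooted tree. We write $p(v)$ for the parent of $v$. Every node counts as its own ancestor and its own descendant.

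**Definition 2.1.** Let $U$ be a tree with root $s$, and let $I$ be a non-empty set of leaves other than $s$, called *initial nodes*.

1. A node is *loud* if it is an ancestor of an initial node, and *quiet* otherwise.
2. The *anchor* $a(v)$ of a node $v$ is its nearest loud ancestor.
3. The *wake* of $x\in I$ is $W(x)=\{v\in U: a(v)\text{ is an ancestor of }x\}$.

**Lemma 2.2.** *Let $x,y\in I$ and $c\in U\setminus\{s\}$.*

*(i) The wake $W(x)$ is closed under taking ancestors, and $W(x)\cap I=\{x\}$. The wakes cover $U$.*

*(ii) If $c$ is an ancestor of $y$ and $p(c)$ is an ancestor of $x$, then every node of $W(y)\setminus W(x)$ is a descendant of $c$.*

*(iii) If $c\notin W(x)$ and $p(c)\in W(x)$, then $c$ is loud and $p(c)$ is an ancestor of $x$.*

*Proof.* For (i), note that $a(p(v))$ is an ancestor of $a(v)$. Each initial node is a leaf and is its own anchor. Every anchor is an ancestor of some initial node.

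For (ii), let $v\in W(y)\setminus W(x)$. Then $a(v)$ is an ancestor of $y$. It is not an ancestor of $x$, and hence not of $p(c)$. So it lies on the path from $c$ to $y$, and $v$ is a descendant of $c$.

For (iii), if $c$ were quiet, then $a(c)=a(p(c))$ and so $c\in W(x)$. Thus $c$ is loud. Then $p(c)$ is loud too, so it is its own anchor and is an ancestor of $x$. ∎

Suppose that the nodes have integer heights with $h(v)>h(p(v))$, and that all initial nodes have the same height $k$. Let a message take $h(v)-h(p(v))$ time steps to cross the edge between $v$ and $p(v)$. Give each initial node a bit.

The *amnesiac flood* runs as follows. At time 0, each initial node sends its bit to its parent. Whenever bits arrive at a node, it at once sends the largest of them to every tree neighbour from which nothing has just arrived. The *round-sets* are $R_0=I$ and, for $t\ge1$, the set $R_t$ of nodes at which something arrives at time $t$.

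**Lemma 2.3.** *Every node lies in exactly one round-set. Define its* value *to be its own bit if it is initial, and the largest bit it receives otherwise. A node has value 1 if and only if it lies in the wake of an initial node with bit 1.*

*Proof.* Put $t(v)=k-h(v)$ for loud $v$, and $t(v)=t(p(v))+h(v)-h(p(v))$ for quiet $v$. Consider the schedule in which, at time $t(v)$, node $v$ sends to its quiet children, and also to its parent if $v$ is loud and $v\ne s$.

In this schedule, initial nodes receive nothing. Any other loud node $v$ receives from precisely its loud children, all at time $t(v)$. A quiet node $v$ receives only from its parent, at time $t(v)$, and all its children are quiet. Every node therefore obeys the amnesiac rule. By induction on time, this schedule is the flood, and $v$ lies only in $R_{t(v)}$.

By induction up the tree, the value of a loud node is the largest bit among its initial descendants. A quiet node receives the value of its anchor. The last statement follows. ∎

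We now define the process on $G$. A node is first *recruited*, when it acquires a parent. In the same stage or a later one it is *admitted*, and its label is read. In between, it is *waiting*. Waiting serves only to make the radio implementation efficient.

The set of nodes admitted in stage $k$ is $X_k$, and each $v\in X_k$ has *stamp* $\tau(v)=k$. After stage $k$, the current tree is $T_k$ and the set of waiting nodes is $Q_k$. From here on, "neighbour" always refers to $G$.

**Definition 2.4 (Pruning process).** Initially only $s$ is recruited, $X_0=T_0=\{s\}$ and $Q_0=\emptyset$. Stage $k\ge1$ has three steps.

1. **Recruit.** An unrecruited node $z$ is recruited if, for some $j<k$, it has exactly one neighbour in $T_{k-1}\cap X_j$. For the least such $j$, that neighbour becomes $p(z)$, and we put $\pi(z)=j$. Let $I_k$ consist of the new recruits and $Q_{k-1}$. Let $U_k=T_{k-1}\cup I_k$.

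2. **Admit.** Let $C_k$ be the set of nodes $u\in U_k$ that have a child in $I_k$ and have no neighbour $z\in I_k$ with $\pi(z)<\tau(u)$. Put
$$X_k=\{z\in I_k:\ p(z)\in C_k\text{ and }z\text{ has no other neighbour in }C_k\},\qquad Q_k=I_k\setminus X_k .$$

3. **Prune.** Let $S_k=Q_k\cup\{x\in X_k:\lambda(x)=1\}$. Run the amnesiac flood on $U_k$ from $I_k$, with bit 1 on $S_k$ and bit 0 on $I_k\setminus S_k$. Nodes of $I_k$ have height $k$, and every other node has its stamp as its height. Nodes of value 0 are dropped permanently. Writing $W_k$ for the wakes in this stage, Lemma 2.3 shows that the remaining tree is
$$T_k=\bigcup_{x\in S_k}W_k(x).$$

As long as the sets $S_k$ are non-empty, the following facts hold by induction and Lemma 2.2(i). Both $U_k$ and $T_k$ are trees rooted at $s$, and $Q_k\subseteq T_k$. The nodes of $U_k\setminus I_k=T_{k-1}\setminus Q_{k-1}$ have stamps less than $k$. Only these nodes have children, so the nodes of $I_k$ are leaves. Heights increase strictly from parent to child. Moreover,

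$$p(v)\text{ is the only neighbour of }v\text{ in }U_k\cap X_{\pi(v)},\quad\text{for all }v\in U_k\setminus\{s\}.\tag{1}$$

Indeed, (1) holds when $v$ is recruited, and afterwards nodes with stamp $\pi(v)$ can only leave the tree.

The label of a node is used only in the Prune step of the stage that admits it. We can therefore choose the labels as the process runs.

**Definition 2.5 (Labelling).** The *frontier* $F_k$ is the set of unrecruited nodes that have a recruited neighbour after the Recruit step of stage $k$. A set $S$ is *sufficient* in stage $k$ if

- $S\neq\emptyset$ and $Q_k\subseteq S\subseteq I_k$, and
- every node of $F_k$ has a neighbour in $\bigcup_{x\in S}W_k(x)$.

Choose an inclusion-minimal sufficient set $S$. Give label 1 to $X_k\cap S$ and label 0 to $X_k\setminus S$, so that $S_k=S$. Stage $k$ is *final* if $F_k=Q_k=\emptyset$, and the construction then stops. The label of $s$ is arbitrary.

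The next theorem shows that the construction never gets stuck. Part (b) is the central property of wakes.

**Theorem 2.6.** *Let $k\ge1$, and suppose that no stage before $k$ is final. Then:*

*(a) $I_k$ is sufficient and $X_k\ne\emptyset$;*

*(b) for each $x\in I_k$, the nodes of $W_k(x)\setminus\{x\}$ have pairwise distinct stamps;*

*(c) every child of $s$ in $U_k$ is loud in stage $k$.*

*Proof.* We use induction on $k$. In stage 1, $C_1=\{s\}$, both $I_1$ and $X_1$ consist of all neighbours of $s$, and $W_1(x)=\{s,x\}$. So (a)–(c) hold.

Assume that they hold for a stage $k$ that is not final. By (b), and since $x$ itself either has stamp $k$ or is waiting,

$$\text{for each }x\in S_k,\text{ the nodes of }W_k(x)\setminus Q_k\text{ have pairwise distinct stamps.}\tag{2}$$

For $y\in S_k$, let $P(y)$ be the set of nodes of $W_k(y)$ that lie in no $W_k(x)$ with $x\in S_k\setminus\{y\}$. We first show that

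$$\text{for each }y\in S_k,\text{ some node of }P(y)\text{ has a descendant in }I_{k+1}.\tag{3}$$

*Case (i): $y\in Q_k$.* Then $y\in I_{k+1}$, and $y\in P(y)$ by Lemma 2.2(i).

*Case (ii): $y\in X_k$.* We claim that some $z\in F_k$ has no neighbour in any $W_k(x)$ with $x\in S_k\setminus\{y\}$. If $|S_k|\ge2$, then $S_k\setminus\{y\}$ is non-empty and contains $Q_k$, but by minimality it is not sufficient. This gives $z$. If $S_k=\{y\}$, then $Q_k=\emptyset$. As the stage is not final, $F_k\neq\emptyset$, and any $z\in F_k$ will do.

Since $S_k$ is sufficient, $z$ has a neighbour in $T_k$. All its neighbours in $T_k$ lie in $P(y)$. The wake $W_k(y)$ contains no node of $Q_k$, so by (2) these neighbours have distinct stamps. Hence $z$ is recruited in stage $k+1$, with its parent in $P(y)$. This proves (3), and in particular $I_{k+1}\ne\emptyset$.

We use (3) in the following form.

> (∗) Let $x,y\in S_k$. If $c$ is an ancestor of $y$ but not of $x$, and $p(c)$ is an ancestor of $x$, then $c$ is loud in stage $k+1$.

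Indeed, $x\neq y$, so $P(y)\subseteq W_k(y)\setminus W_k(x)$. By Lemma 2.2(ii), $P(y)$ consists of descendants of $c$, and (3) applies.

We now prove the three statements for stage $k+1$.

For (a), each node of $F_{k+1}$ either lies in $F_k$, and so has a neighbour in $T_k$, or is adjacent to a new recruit. In both cases it has a neighbour in $U_{k+1}$. The wakes cover $U_{k+1}$, so $I_{k+1}$ is sufficient.

Next choose $z\in I_{k+1}$ with $j=\pi(z)$ as small as possible. Then $p(z)\in C_{k+1}$. Let $u\in C_{k+1}$ be any neighbour of $z$. As $u$ has a child in $I_{k+1}$, the choice of $j$ gives $\tau(u)\ge j$. As $u$ is adjacent to $z$, the definition of $C_{k+1}$ gives $\tau(u)\le j$. By (1), $u=p(z)$. Hence $z\in X_{k+1}$.

For (b), let $z\in I_{k+1}$. Since $p(z)\in T_k$, we can choose $x\in S_k$ with $p(z)\in W_k(x)$. By (2), it is enough to prove

$$W_{k+1}(z)\setminus\{z\}\ \subseteq\ W_k(x)\setminus Q_k.\tag{4}$$

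Let $v$ belong to the left-hand side. Then $v\notin I_{k+1}$, so $v\in T_k\setminus Q_k$. Suppose for a contradiction that $v\notin W_k(x)$. Let $c$ be the first node outside $W_k(x)$ on the tree path from $s$ to $v$. Then $c\ne s$ and $p(c)\in W_k(x)$. By Lemma 2.2(iii), $c$ is loud in stage $k$ and $p(c)$ is an ancestor of $x$.

Since $c\in T_k$, it lies in $W_k(y)$ for some $y\in S_k$. Being its own anchor in stage $k$, it is an ancestor of $y$ and not of $x$. By (∗), $c$ is loud in stage $k+1$.

The anchor of $v$ in stage $k+1$ is therefore a descendant of $c$. This anchor is an ancestor of $z$, so $c$ is an ancestor of $z$. Also $c\neq z$, because $z$ is a leaf and $c$ has the descendant $v\ne z$. Thus $c$ is an ancestor of $p(z)\in W_k(x)$. Lemma 2.2(i) gives $c\in W_k(x)$, a contradiction. This proves (4).

For (c), all neighbours of $s$ were recruited in stage 1, so every child of $s$ in $U_{k+1}$ lies in $T_k$. Each was loud in stage $k$, and hence is an ancestor of a member of $S_k$. Let $c$ be such a child. If it is the only one, it is loud in stage $k+1$ because $I_{k+1}\ne\emptyset$. Otherwise, apply (∗) with $y\in S_k$ a descendant of $c$ and $x\in S_k$ a descendant of another child. ∎

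**Corollary 2.7.** *There is a final stage $L\le n-1$. The sets $X_0,\dots,X_L$ partition $V$, and $s$ has exactly one child in $T_L$. The labelling is computable in polynomial time.*

*Proof.* The sets $X_k$ are disjoint and non-empty, so some stage $L\le n-1$ is final. Since $F_L=\emptyset$ and $G$ is connected, all nodes have been recruited. Since $Q_L=\emptyset$, all have been admitted.

Every singleton in $I_L$ is sufficient, so $S_L=\{x\}$ for some $x$. By Theorem 2.6(c), each child of $s$ in $T_L=W_L(x)$ is an ancestor of $x$. There is exactly one such child.

Finally, any subset of $I_k$ that contains a sufficient set is sufficient. So a minimal sufficient set can be found by deleting elements of $I_k$ one at a time. ∎

We append a closing stage $L+1$, with $U_{L+1}=T_L$ and $I_{L+1}=C_{L+1}=X_{L+1}=T_{L+1}=\emptyset$. It will provide the acknowledgement.

## 3 Time to termination in a radio network

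The process of Section 2 passes information both ways along tree edges. In a radio network, the children of a node may collide with one another, and $G$ may have many edges outside the tree. We now show that stage $k$ can nevertheless be carried out in $O(k)$ rounds.

**Definition 3.1.** A *slot* is a block of five rounds. A node sends a *signal of length* $\ell\in\{1,2,3,4\}$ by transmitting $M$ in the first $\ell$ rounds of a slot. Signals have length 1 unless stated otherwise. In stage $k$ we use two operations, each taking one slot.

1. $\mathrm{Tell}(j,B)$, where $0\le j<k$ and $B\subseteq U_k\cap X_j$. The nodes of $B$ signal.
2. $\mathrm{Test}(j,Z)$, where $1\le j<k$ and $Z\subseteq U_k$ consists of nodes that lie in $I_k$ or have stamp greater than $j$. The nodes of $Z\cup(C_j\cap U_k)$ signal.

All signals in any one slot will have the same length, and nodes that do not signal listen. The last round of each slot is silent. So a listener with exactly one signalling neighbour recognises the start and the length of the signal, even without a clock. Any other listener hears nothing in that slot.

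**Lemma 3.2.**

*(i) In $\mathrm{Tell}(j,B)$, a node $v\in U_k$ with $\pi(v)=j$ hears a signal if and only if $p(v)\in B$.*

*(ii) In $\mathrm{Test}(j,Z)$, a node $v\in U_k\cap X_j$ hears a signal if and only if it has no neighbour in $Z$. If $\pi(z)=j$ for all $z\in Z$, this holds if and only if $v$ has no child in $Z$.*

*Proof.* For (i), $v\notin X_j$, so $v$ listens, and (1) applies.

For (ii), the nodes of $C_j$ have stamps less than $j$. So $C_j$, $X_j$ and $Z$ are pairwise disjoint, and $v$ listens. By the definition of $X_j$, the only neighbour of $v$ in $C_j$ is $p(v)$. This node lies in $U_k$ and signals. Hence $v$ hears a signal exactly when no node of $Z$ is adjacent to it. Finally, if a neighbour $z\in U_k$ of $v$ has $\pi(z)=j$, then $v=p(z)$ by (1). ∎

We say that a Test is *positive* at $v\in U_k\cap X_j$ if $v$ hears nothing.

**Algorithm 1 (One-bit broadcast).** The source starts stage 1 in round 1. Unrecruited nodes listen and disregard signals of length 1. Stage $k$ has four phases.

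1. **Recruit** ($4k$ slots, numbered from 0).
   - Each node of $T_{k-1}\cap X_j$ signals with length 2 in slot $j$, with length 3 in slot $k+j$, and with length 4 in slot $2k+2j$.
   - An unrecruited node that hears signals of these lengths is recruited, and takes part from the next phase.

2. **Admit** ($3k-1$ slots).
   - For $j=1,\dots,k-1$, run $\mathrm{Test}(j,\{z\in I_k:\pi(z)=j\})$ and then $\mathrm{Test}(j,\{z\in I_k:\pi(z)<j\})$. A node of $U_k\cap X_j$ joins $C_k$ if the first is positive and the second is not. The source joins $C_k$ exactly when $k=1$.
   - For $j=0,\dots,k-1$, run $\mathrm{Tell}(j,C_k\cap X_j)$.
   - In one more slot, all nodes of $C_k$ signal. A node $z\in I_k$ takes stamp $k$ if it hears a signal both here and in the Tell with $j=\pi(z)$. Otherwise it waits.

3. **Flood up** ($2k-2$ slots).
   - Nodes of $X_k$ take their labels as values, and waiting nodes take value 1. The other nodes start without a value.
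   - For $j=k-1,\dots,1$ and $b=0,1$, run $\mathrm{Test}(j,\{w\in U_k:\pi(w)=j,\ w\text{ has value }b\})$. A node of $U_k\cap X_j$ takes as its value the largest $b$ whose Test is positive, if there is one.

4. **Flood down** ($k+1$ slots).
   - In the first slot, the nodes of $U_k\cap X_1$ that have no value signal. If $s$ hears a signal, it declares completion and takes value 0. Otherwise it takes value 1.
   - For $j=0,\dots,k-1$, run $\mathrm{Tell}(j,\{u\in U_k\cap X_j: u\text{ has value }1\})$. A node $v\in U_k$ with $\pi(v)=j$ and no value takes value 1 if it hears a signal, and value 0 otherwise.
   - At the end of the stage, nodes of value 0 halt and the others forget their values.

**Lemma 3.3.** *With the labels of Definition 2.5, Algorithm 1 carries out stages $1,\dots,L+1$ of the pruning process. The source declares completion in stage $L+1$ and not earlier.*

*Proof.* We show by induction that the following hold at the start of stage $k$.

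- The recruited nodes are those of the process, and those that have not halted form $T_{k-1}$.
- Each $v\in T_{k-1}$ holds $M$ and knows the round number.
- Each $v\in T_{k-1}$ knows its stamp or that it is waiting, the number $\pi(v)$ if $v\ne s$, and the indices $j<k$ with $v\in C_j$.

This is clear for $k=1$. Stage lengths depend only on $k$, so the round number determines the stage, phase and slot.

*Phase 1.* Let $z$ be unrecruited, and let $J$ be the set of $j$ for which $z$ has exactly one neighbour in $T_{k-1}\cap X_j$. If $J=\emptyset$, then $z$ hears no signal longer than 1 in this stage. Otherwise let $j=\min J$. The first signals of lengths 2, 3 and 4 that $z$ hears occur in slots
$$t_2=j,\qquad t_3=k+j,\qquad t_4=2k+2j.$$
From the elapsed times, $z$ computes $k=t_3-t_2$ and $\pi(z)=j=(t_4-t_3)-k$. These give it the round number. It has also received $M$. So exactly the right nodes are recruited, and each has the required information.

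*Phase 2.* By Lemma 3.2(ii), the two Tests check the two conditions that define $C_k$. The rule for $s$ is correct because all its neighbours are admitted in stage 1. By Lemma 3.2(i), each $z\in I_k$ then learns whether $p(z)\in C_k$. In the last slot $z$ listens, since it has no children, and it learns whether it has exactly one neighbour in $C_k$. So the nodes that take stamp $k$ are those of $X_k$.

*Phases 3 and 4, for $k\le L$.* Each child of a node with stamp $j$ lies in $I_k$ or has a larger stamp. We apply Lemma 3.2(ii) with downward induction on $j$. After Phase 3, the nodes with values are exactly the loud nodes other than $s$, and each holds the largest bit among its initial descendants.

By Theorem 2.6(c), no node signals in the first slot of Phase 4. So $s$ makes no declaration and takes value 1, which is its value in the flood because $S_k\ne\emptyset$. By Lemma 3.2(i) and upward induction on $j$, each quiet node then takes the value of its parent, and hence of its anchor. These are the values of Lemma 2.3, so the nodes that continue form $T_k$.

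*Phases 3 and 4, for $k=L+1$.* As $I_{L+1}=\emptyset$, no node obtains a value in Phase 3. By Corollary 2.7, $U_{L+1}\cap X_1$ is a single node. It signals alone, so $s$ hears it, declares completion and takes value 0. Every remaining node then takes value 0 and halts. ∎

**Theorem 3.4.** *There is a labelling scheme of length 1, computable in polynomial time, with which Algorithm 1 solves acknowledged broadcast on every connected graph. On $n$ nodes, all nodes halt within $25n^2+15n$ rounds. Every transmission is a copy of $M$ with nothing appended.*

*Proof.* By Corollary 2.7 and Lemma 3.3, every node holds $M$ by the end of stage $L$. The source declares completion in stage $L+1\le n$, and all nodes have halted by the end of that stage. Stage $k$ has
$$4k+(3k-1)+(2k-2)+(k+1)=10k-2$$
slots. The number of rounds is therefore at most $\sum_{k=1}^{n}5(10k-2)=25n^2+15n$. ∎

## 4 Broadcast from an unknown source

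Algorithm 1 leaves behind a fast schedule. Each node of $X_k$ has exactly one neighbour in $C_k$, namely its parent, and $C_k\subseteq X_0\cup\dots\cup X_{k-1}$. So if $C_1,\dots,C_L$ transmit in turn, a message from the root reaches every node in $L\le n-1$ rounds. We use this schedule to serve an arbitrary source.

**Theorem 4.1.** *There is a deterministic algorithm, and a labelling with three distinct labels that depends only on $G$, which solve acknowledged broadcast from any source within $25n^2+18n$ rounds. All nodes know of completion in a common round.*

*Proof.* As in [3], we appoint a coordinator. Choose any node $r$, compute the labelling for $(G,r)$, and replace the unused label of $r$ by a third label. The node with this label starts Algorithm 1 as its source, using a fixed dummy message. The true source takes part as an ordinary node. Instead of halting, nodes listen, continue to count rounds, and retain their stamps and their memberships of the sets $C_k$.

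Let $t$ be the last round of stage $L+1$. It is a function of $L$, and $r$ knows $L$ by round $t$. Three passes of $L$ rounds follow.

*First pass.* For $k=1,\dots,L$, the nodes of $C_k$ transmit the number $L$ in round $t+k$, in a form distinct from the dummy message. By induction on $k$, the nodes of $X_k$ know $L$, and hence $t$, by the end of that round. In particular, the nodes of each $C_k$ know in time when to transmit.

*Second pass.* The true source is initially the *holder*. For $k=L,\dots,1$, in round $t+2L+1-k$, the holder transmits $M$ and gives up the role if its stamp is $k$. Any node of $C_k$ that hears it becomes the holder. There is exactly one such node, the parent of the old holder, and its stamp is less than $k$. So $r$ holds $M$ at the end of the pass.

*Third pass.* For $k=1,\dots,L$, the nodes of $C_k$ transmit $M$ in round $t+2L+k$.

After round $t+3L\le25n^2+18n$, every node holds $M$ and knows that all the others do. ∎

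## 5 Conclusion and Future Work

We have shown that the shortest labels allowing deterministic broadcast in all radio networks have length exactly one, with or without acknowledgement. Flooding on a tree lets the bit of a new node control a whole group of transmitters. It also confines that bit to a group whose members never compete for the same slot.

Several questions remain. We have not matched the $O(n)$ time available with two bits, or the $O(D+\log^2n)$ time available with seven. Can one bit achieve either, or is there a real trade-off between label length and time? Our nodes may store up to $O(n)$ bits besides $M$, to record their memberships of the sets $C_k$. Is one-bit broadcast possible with constant memory? Finally, when the source is unknown, the least number of distinct labels is now either two or three, and we do not know which.
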